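\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator*{\osc}{osc}

\title[Free boundary $n$-harmonic maps without bubbling]{Degree one free boundary $n$-harmonic maps in almost round balls: a proof without bubbling analysis}
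\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq3$ and let $\Omega\subset\R^n$ be $C^1$-close to the unit ball. Martino, Mazowiecka and Rodiac proved that the $n$-energy has a critical point among the maps which send $\partial\Omega$ to the unit sphere with degree $1$. We give a short proof of their theorem which uses no bubbling analysis, no regularity theory for the $n$-Laplacian and no Pohozaev identity. After centring, the critical points of the subcritical energies are equicontinuous by the maximum principle, and they converge strongly by convexity. Struwe's monotonicity trick keeps their $n$-energy away from that of the M\"obius maps, and this prevents the centres from reaching the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Riemann map of a smooth simply connected planar domain minimizes the Dirichlet energy among the maps which wind the boundary once around the unit circle. For $n\geq3$, the corresponding problem for the $n$-energy has a minimizer only on round balls \cite[Theorem 1.1]{MMR26}. Martino, Mazowiecka and Rodiac showed that a critical point nevertheless survives when the ball is slightly deformed. Our purpose is to prove their theorem by elementary means.

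\subsection{Statement of the result}
Write $\bB$ for the open unit ball of $\R^n$ and $\bS$ for its boundary. For a bounded $C^1$ domain $\Omega\subset\R^n$ diffeomorphic to $\bB$, set
\[
\I=\{u\in W^{1,n}(\Omega,\R^n): |u|=1\text{ a.e.\ on }\partial\Omega\},\qquad E_n(u)=\int_\Omega|\dd u|^n,
\]
and let $\I_1$ consist of the maps of $\I$ whose trace has degree $1$.

\begin{definition}
A map $\vp\in W^{1,n}(\Omega,\R^n)$ is \emph{tangent} to $u\in\I$ if $u\cdot\vp=0$ a.e.\ on $\partial\Omega$. We call $u$ a \emph{critical point} of $E_n$ if every tangent $\vp$ satisfies
\begin{equation}\label{eq:crit}
\int_\Omega|\dd u|^{n-2}\dd u:\dd\vp=0.
\end{equation}
\end{definition}

The following statement is \cite[Theorem 1.3]{MMR26}.

\begin{theorem}\label{th:main}
For each $n\geq3$ there is $L>0$ with the following property. Suppose that $\Omega\subset\R^n$ is a bounded $C^1$ domain and that $\Phi\colon\cO\to\cB$ is a $C^1$-diffeomorphism with $\Phi(\partial\Omega)=\bS$ and $\|\Phi-\id\|_{C^1(\Omega)}<L$. Then $\I_1$ contains a critical point of $E_n$.
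\end{theorem}

\subsection{Earlier works}
The only earlier proof known to us is the original one. It adapts the planar min-max scheme of Berlyand, Mironescu, Rybalko and Sandier \cite{BMRS} and raises the exponent above $n$, following Sacks and Uhlenbeck \cite{SU}. The passage to the limit rests on the bubbling and no-neck theorem of \cite{MMR25}, which starts from the boundary $\eps$-regularity of \cite{MRS}. It is completed by a Pohozaev identity and by an energy gap on the ball, proved through $C^\infty$ convergence. The mountain pass geometry uses a Price lemma, interior gradient estimates and Liouville's theorem.

We keep three ideas of \cite{MMR26}: the subcritical min-max over almost M\"obius maps, the use of charts which are conformal at one boundary point, and the energy gap on the ball. No result of \cite{MMR26,MMR25,MRS} is used. Besides standard facts on Sobolev spaces and M\"obius maps, we quote only the degree formula \eqref{eq:degree} and the deformation lemma (Theorem \ref{th:deformation}).

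Our other ingredients also have a history. Centring by M\"obius maps goes back to Hersch \cite{Hersch}. It is applied in the source variable, together with a sharp Poincar\'e inequality, in \cite{Topping,HZ,LZ}. Equicontinuity through the Courant--Lebesgue lemma and the maximum principle is classical in the Plateau problem \cite{Courant}, and we combine it with a hemisphere condition in the spirit of \cite{HKW}. Our boundary multiplier is the density for which the components of a free boundary map are Steklov eigenfunctions, as in \cite{FS}. We pass to the limit by Minty's method \cite{Minty}. The monotonicity trick is Struwe's \cite{Struwe88}; it was applied to Sacks--Uhlenbeck approximations in \cite{Lamm,DML}.

\subsection{Strategy of the proof}
Let $E_*=n^{n/2}|\bB|$ be the energy of the identity of $\bB$. The argument has four parts.

\emph{Charts.} An explicit formula gives diffeomorphisms $\Psi_y\colon\cB\to\cO$, $y\in\Omega$, which are nearly conformal and become conformal as $y\to\partial\Omega$. Their inverses form the min-max family. They also serve to rescale the critical points.

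\emph{Min-max.} Unless $\I_1$ contains a minimizer, we obtain critical points $u_k$ of the $p_k$-energies, $p_k\downarrow n$, with energy close to $E_*$. The monotonicity trick selects the $p_k$ so that $E_n(u_k)\geq\ell>E_*$. This replaces the Pohozaev identity.

\emph{Compactness.} We choose $y_k$ so that $v_k=u_k\circ\Psi_{y_k}$ has mean zero on $\bS$. The Steklov inequality then forces $v_k$ to be $W^{1,n}$-close to a rotation, so $v_k$ has little energy on small balls. The maximum principle gives equicontinuity, and convexity gives strong convergence. This replaces the bubbling analysis.

\emph{Gap.} If $y_k$ tended to $\partial\Omega$, the limit would be a solution on the round ball with energy slightly above $E_*$. Two test functions show that no such solution exists. Hence $y_k$ stays inside $\Omega$, and the limit is the required map.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the compactness results. The charts are built in Section \ref{sec:charts}, the min-max is carried out in Section \ref{sec:minmax}, and the gap is proved in Section \ref{sec:gap}. Section \ref{sec:proof} assembles the proof of Theorem \ref{th:main}.

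\subsection*{Open problems}
The paper \cite{MMR26} asks whether its solution is close to a M\"obius map, whether it is a diffeomorphism, and what happens on domains far from a ball. Remark \ref{rk:close} gives closeness in the energy norm for the solution constructed here. We do not address the other two questions.

\subsection*{Notation}
Matrices carry the product $A:A'=\operatorname{tr}(A^TA')$ and its norm, and $I$ is the identity matrix. We also use $\I$ and $E_n$ for maps defined on $\bB$. The oscillation of a map on a set is the diameter of the image. Subsequences are not relabelled. By Young's inequality,
\begin{equation}\label{eq:young}
a^n\leq a^p+\frac{p-n}{p}\qquad\text{for }a\geq0,\ p\geq n.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Degree and centred maps}
For $u\in\I$ the degree of the trace is an integer. It is the Brouwer degree when the trace is continuous, and it is given by (see \cite{BN})
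\begin{equation}\label{eq:degree}
\deg u=\frac1{|\bB|}\int_\Omega\det\dd u.
\end{equation}
In particular it is locally constant for the strong topology of $W^{1,n}$. Since $n^{n/2}|\det A|\leq|A|^n$, we have $E_n\geq E_*$ on $\I_1$.

We shall use the Steklov inequality
\begin{equation}\label{eq:steklov}
\int_\bS|z|^2\leq\int_\bB|\dd z|^2\qquad\text{for }z\in W^{1,2}(\bB,\R^n)\text{ with }\int_\bS z=0,
\end{equation}
where equality holds only for linear $z$. Indeed, harmonic extension lowers the right-hand side, and a homogeneous harmonic polynomial of degree $k$ satisfies $\int_\bB|\dd z|^2=k\int_\bS|z|^2$.

Call $v\in W^{1,n}(\bB,\R^n)$ \emph{centred} if $|v|=1$ on $\bS$ and $\int_\bS v=0$.

\begin{lemma}\label{lm:stability}
\emph{(a)} If the $v_k$ are centred and $\limsup E_n(v_k)\leq E_*$, then a subsequence converges in $W^{1,n}$ to an element of $O(n)$.

\emph{(b)} For each $\eta>0$ there are $\eps>0$ and $r_0\in(0,1)$ such that every centred $v$ with $E_n(v)\leq E_*+\eps$ satisfies
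\begin{equation}\label{eq:near}
\deg v=\pm1,\qquad\int_{B(0,1/2)}|\dd v|^n\geq2^{-n-1}E_*,\qquad\sup_{x}\int_{\bB\cap B(x,r_0)}|\dd v|^n\leq\eta.
\end{equation}
\end{lemma}

\begin{proof}
A subsequence converges weakly to some $v$, which is centred because the trace is compact. By \eqref{eq:steklov} and H\"older's inequality,
\[
n|\bB|=\int_\bS|v|^2\leq\int_\bB|\dd v|^2\leq|\bB|^{1-\frac2n}E_n(v)^{\frac2n}\leq n|\bB|.
\]
So $v$ is linear, hence orthogonal, and $E_n(v_k)\to E_*=E_n(v)$. By uniform convexity the convergence is strong. For (b), fix $r_0\in(0,1)$ with $E_*r_0^n\leq\eta/2$. Then \eqref{eq:near} holds in a $W^{1,n}$-neighbourhood of $O(n)$, and (a) applies.
\end{proof}

\subsection{Test functions}

\begin{lemma}\label{lm:test}
Let $u\in\I_1$ with $|u|\leq1$. Then $u$ is a critical point of $E_n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $u$ minimizes $E_n$ in $\I_1$;
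\item[(b)] $u\in C(\cO)$ and \eqref{eq:crit} holds for all tangent $\vp\in W^{1,n}\cap C(\cO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tangent $\vp$ is the $W^{1,n}$-limit of the tangent maps $\vp/\max(1,|\vp|/k)$, so we may assume that $\vp$ is bounded.

(a) The map $u_t=(1+t^2|\vp|^2)^{-1/2}(u+t\vp)$ lies in $\I$ and equals $u+t\vp+O(t^2)$ in $W^{1,n}$. Thus $u_t\in\I_1$ for small $t$, and we differentiate $E_n(u_t)$ at $t=0$.

(b) Take uniformly bounded $\vp_k\in C^1(\cO)$ converging to $\vp$ in $W^{1,n}$ and a.e. The continuous tangent maps $\vp_k-(u\cdot\vp_k)u$ converge in $W^{1,n}$ to $\vp-(u\cdot\vp)u$, so \eqref{eq:crit} holds for this limit. It also holds for $(u\cdot\vp)u\in W_0^{1,n}$, by density of $C_c^\infty$.
\end{proof}

\subsection{The boundary multiplier}
Pulling a critical point back to $\bB$ produces an equation of the following kind.

\begin{definition}
Let $p\geq n$ and let $H\colon\bB\to GL_n(\R)$ be measurable, with $H$ and $H^{-1}$ bounded. A \emph{$(p,H)$-solution} is a map $v\in W^{1,p}(\bB,\R^n)\cap C(\cB)$ with $|v|=1$ on $\bS$ such that
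\[
\cL(\vp)\coloneqq\int_\bB|\dd v\,H|^{p-2}(\dd v\,H):(\dd\vp\,H)
\]
vanishes for all $\vp\in W^{1,p}\cap C(\cB)$ with $v\cdot\vp=0$ on $\bS$.
\end{definition}

For scalar functions $f,f'$ we write $\langle\dd f,\dd f'\rangle=|\dd v\,H|^{p-2}(\dd f\,H)\cdot(\dd f'\,H)$. This form is nonnegative, and it is positive definite wherever $\dd v\neq0$.

\begin{lemma}\label{lm:multiplier}
A $(p,H)$-solution satisfies $|v|\leq1$. Moreover, there is a measure $\mu\geq0$ on $\bS$, of mass $\int_\bB|\dd v\,H|^p$, such that
\begin{equation}\label{eq:mu}
\cL(\vp)=\int_\bS v\cdot\vp\,\dd\mu\qquad\text{for all }\vp\in W^{1,p}(\bB,\R^n)\cap C(\cB).
\end{equation}
\end{lemma}

\begin{proof}
For scalar $\zeta\in W^{1,p}\cap C(\cB)$, the quantity
\[
\cL(\zeta v)=\int_\bB\zeta\,|\dd v\,H|^p+\frac12\int_\bB\langle\dd|v|^2,\dd\zeta\rangle
\]
depends only on $\zeta|_\bS$. For $\zeta=(|v|^2-1)_+$ it vanishes, and both terms are nonnegative. Hence $\dd v=0$ a.e.\ on $\{\zeta>0\}$, so $\dd\zeta=0$ and $\zeta=0$. This proves $|v|\leq1$.

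Now let $\zeta\geq0$ on $\bS$. Replacing $\zeta$ by $\zeta_+$, we may assume $\zeta\geq0$ in $\bB$. For every integer $m\geq1$,
\[
\cL(\zeta v)=\cL(\zeta|v|^{2m}v)\geq\frac12\int_\bB|v|^{2m}\langle\dd|v|^2,\dd\zeta\rangle.
\]
The right-hand side tends to $0$ as $m\to\infty$, because $|v|\leq1$ and $\dd|v|^2=0$ a.e.\ on $\{|v|=1\}$. So $\zeta|_\bS\mapsto\cL(\zeta v)$ is a positive functional on a dense subspace of $C(\bS)$ containing the constants. It is therefore given by a measure $\mu\geq0$ of mass $\cL(v)$. Finally $\cL(\vp)=\cL((v\cdot\vp)v)$, since $\vp-(v\cdot\vp)v$ is tangent.
\end{proof}

\subsection{Compactness of solutions}
The next estimate is independent of $p$ and $H$.

\begin{proposition}\label{pr:equi}
There is $\eps_0=\eps_0(n)>0$ such that the centred maps with $E_n\leq E_*+\eps_0$ have the first two properties in \eqref{eq:near}, and those among them which are $(p,H)$-solutions, for some $p$ and $H$, form an equicontinuous family on $\cB$.
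\end{proposition}

\begin{proof}
We take for $\eps_0$ and $r_0$ the numbers given by Lemma \ref{lm:stability}(b), for a constant $\eta=\eta(n)$ fixed in Step 3. Let $v$ be one of the solutions in question. For $x\in\cB$ and $0<t<1$ put
\[
D_t=\cB\cap\overline{B(x,t)},\qquad\Sigma_t=\cB\cap\partial B(x,t).
\]

\textbf{Step 1: maximum principle.} We claim that
\begin{equation}\label{eq:max}
\osc_{D_t}v\leq1\quad\Longrightarrow\quad\osc_{D_t}v\leq3\Big(\osc_{\Sigma_t}v\Big)^{1/2}.
\end{equation}
Let $e$ be a unit vector such that $v\cdot e\geq0$ on $D_t\cap\bS$. Define $\zeta=(\min_{\Sigma_t}v\cdot e-v\cdot e)_+$ on $D_t$ and $\zeta=0$ elsewhere. Then $\zeta\in W^{1,p}\cap C(\cB)$, and \eqref{eq:mu} gives
\[
-\int_\bB\langle\dd\zeta,\dd\zeta\rangle=\cL(\zeta e)=\int_\bS\zeta\,v\cdot e\,\dd\mu\geq0.
\]
So $\dd\zeta=0$ a.e.\ on $\{\dd v\neq0\}$. The same is true on $\{\dd v=0\}$, hence $\zeta=0$. In other words,
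\begin{equation}\label{eq:min}
\min_{D_t}v\cdot e=\min_{\Sigma_t}v\cdot e.
\end{equation}

Assume $\osc_{D_t}v\leq1$ and put $\sigma=\osc_{\Sigma_t}v\leq1$. If $D_t$ misses $\bS$, then \eqref{eq:min} holds for all $e$, and $\osc_{D_t}v\leq\sigma$. Otherwise there is a point $x'\in\Sigma_t\cap\bS$, since $\bS$ is connected and not contained in $D_t$. Take $e=v(x')$. Then $v\cdot e\geq0$ on $D_t$ and $v\cdot e\geq1-\sigma$ on $\Sigma_t$. By \eqref{eq:min} and $|v|\leq1$, we get $|v-e|^2\leq2(1-v\cdot e)\leq2\sigma$ on $D_t$. This proves \eqref{eq:max}.

\textbf{Step 2: Courant--Lebesgue lemma.} Extend $v$ to $\R^n$ by $v(\xi)=v(\xi/|\xi|^2)$ for $|\xi|>1$. The inversion is conformal and maps $B(x,r_0)\setminus\cB$ into $B(x,r_0)\cap\bB$. Hence $\int_{B(x,r_0)}|\dd v|^n\leq2\eta$. Morrey's inequality on spheres of dimension $n-1$ gives, for a.e.\ $t$,
\[
\frac1t\Big(\osc_{\Sigma_t}v\Big)^n\leq C(n)\int_{\partial B(x,t)}|\dd v|^n.
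\]
Integrating, we find that for $0<s<r\leq r_0$ there is $t\in(s,r)$ with
\begin{equation}\label{eq:CL}
\Big(\osc_{\Sigma_t}v\Big)^n\leq\frac{C(n)\,\eta}{\log(r/s)}.
\end{equation}

\textbf{Step 3: conclusion.} Let $\omega(s)=\max\{|v(x)-v(x')|:x,x'\in\cB,\ |x-x'|\leq s\}$. This function is continuous, vanishes at $0$, and is subadditive because $\cB$ is convex. Let $r$ be the largest number in $(0,r_0]$ with $\omega(2r)\leq1$. By \eqref{eq:max} and \eqref{eq:CL}, there is $C_0=C_0(n)$ such that
\begin{equation}\label{eq:modulus}
\omega(s)\leq C_0\Big(\frac{\eta}{\log(r/s)}\Big)^{\frac1{2n}}\qquad\text{for }0<s<r.
\end{equation}
Fix $\eta$ so that $4C_0(\eta/\log2)^{1/(2n)}<1$. Then $\omega(2r)\leq4\omega(r/2)<1$, which forces $r=r_0$. Thus \eqref{eq:modulus} is a modulus of continuity depending only on $n$.
\end{proof}

\begin{proposition}\label{pr:strong}
Let $v_k$ be $(p_k,H_k)$-solutions with $p_k\to n$ and $\sup_k\int_\bB|\dd v_k\,H_k|^{p_k}<\infty$. Assume that $H_k$ and $H_k^{-1}$ are uniformly bounded, that $H_k\to H$ a.e., and that $v_k\to v$ uniformly. Then $v$ is an $(n,H)$-solution, and a subsequence of $v_k$ converges to $v$ in $W^{1,n}$.
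\end{proposition}

\begin{proof}
By \eqref{eq:young} the $v_k$ are bounded in $W^{1,n}$. So $v\in W^{1,n}$ and $\dd v_k\,H_k\rightharpoonup\dd v\,H$ in $L^n$. The multipliers $\mu_k$ have bounded mass, so along a subsequence they converge weakly to a measure $\mu$. For $\psi\in C^1(\cB,\R^n)$, convexity and \eqref{eq:mu} give
\[
\int_\bB|\dd\psi\,H_k|^{p_k}\geq\int_\bB|\dd v_k\,H_k|^{p_k}+p_k\int_\bS v_k\cdot(\psi-v_k)\,\dd\mu_k.
\]
Letting $k\to\infty$ and using \eqref{eq:young}, we obtain
\begin{equation}\label{eq:minty}
\int_\bB|\dd\psi\,H|^n\geq\limsup_{k\to\infty}\int_\bB|\dd v_k\,H_k|^n+n\int_\bS v\cdot(\psi-v)\,\dd\mu.
\end{equation}
By density this holds for all $\psi\in W^{1,n}\cap C(\cB)$. The choice $\psi=v$ shows that $\dd v_k\,H_k\to\dd v\,H$ strongly in $L^n$, and therefore $\dd v_k\to\dd v$ in $L^n$. Now take $\psi=v+t\vp$ with $\vp$ continuous and tangent. Then \eqref{eq:minty} says that $t\mapsto\int_\bB|\dd(v+t\vp)H|^n$ is minimal at $t=0$. Its derivative there is $n\cL(\vp)$, so $\cL(\vp)=0$.
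\end{proof}

\section{Almost conformal charts}\label{sec:charts}

From now on $\Omega$ and $\Phi$ are as in Theorem \ref{th:main}, with $L$ small. Terms $O(L)$ are uniform in all variables, with constants depending only on $n$.

\subsection{A diffeomorphism which is conformal at a given boundary point}
Set
\[
f=1-|\Phi|^2,\qquad g=-\tfrac12\nabla f=(\dd\Phi)^T\Phi.
\]
Then $f>0$ in $\Omega$ and $f=0$ on $\partial\Omega$. Also $f(x)=1-|x|^2+O(L)$ and $g(x)=x+O(L)$. For $y\in\cO$ define
\[
\beta_y=\big(|g(y)|^2+f(y)\big)^{-1/2}=1+O(L),\qquad m_y=\beta_y\,g(y)=y+O(L).
\]
Note that $m_y\in\bB$ for $y\in\Omega$, while $m_y\in\bS$ for $y\in\partial\Omega$. Finally, put
\begin{equation}\label{eq:Phiy}
\Phi_y(x)=\frac{x-y+m_y}{\sqrt{Q_y(x)}},\qquad Q_y(x)=|x-y+m_y|^2+\beta_yf(x).
\end{equation}

\begin{lemma}\label{lm:Phi}
For $L$ small, each $\Phi_y$ is a $C^1$-diffeomorphism of $\cO$ onto $\cB$ with $\dd\Phi_y=I+O(L)$, and $y\mapsto\Phi_y$ is continuous from $\cO$ to $C^1(\cO)$. For $z\in\partial\Omega$ we have $\Phi_z(z)=m_z$ and $\dd\Phi_z(z)=I$.
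\end{lemma}

\begin{proof}
We have $Q_y=1+O(L)$ and $\nabla Q_y(x)=2(x-y+m_y)-2\beta_yg(x)=O(L)$. This gives $\dd\Phi_y=I+O(L)$, and the continuity in $y$ is clear from \eqref{eq:Phiy}. For $z\in\partial\Omega$ we get $Q_z(z)=1$ and $\nabla Q_z(z)=0$, which proves the last assertion.

Since $1-|\Phi_y|^2=\beta_yf/Q_y$, the map $h=\Phi_y\circ\Phi^{-1}$ sends $\bB$ into $\bB$ and $\bS$ into $\bS$. It is injective because $\dd h=I+O(L)$ on the convex set $\cB$. The set $h(\bB)=h(\cB)\cap\bB$ is open and closed in $\bB$, so $h$ is onto.
\end{proof}

\subsection{Composition with M\"obius maps}
For $a\in\bB$, the map
\begin{equation}\label{eq:mobius}
M_a(x)=a+\lambda_a(x)\,(x+|x|^2a),\qquad\lambda_a(x)=\frac{1-|a|^2}{1+2a\cdot x+|a|^2|x|^2},
\end{equation}
is an orientation-preserving conformal diffeomorphism of $\cB$, with conformal factor $\lambda_a$ and inverse $M_{-a}$; see \cite{Ahlfors}. By \eqref{eq:mobius}, if $a\to a_0\in\bS$, then $M_a\to a_0$ locally uniformly on $\cB\setminus\{-a_0\}$.

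For $y\in\Omega$ define the \emph{chart}
\[
\Psi_y=\Phi_y^{-1}\circ M_{m_y}\colon\cB\to\cO,\qquad\text{so that}\qquad\Psi_y^{-1}=M_{-m_y}\circ\Phi_y\in\I_1.
\]
Let $j_y=(\det\dd\Psi_y)^{1/n}$, and let $G_y$ be the positive symmetric matrix field with $G_y^2=j_y^2(\dd\Psi_y)^{-1}(\dd\Psi_y)^{-T}$. The fields $j_y$ and $G_y$ depend continuously on $y\in\Omega$, and so does $\Psi_y^{-1}\in C^1(\cO)$. Changing variables,
\begin{equation}\label{eq:change}
\int_\Omega|\dd u|^p=\int_\bB|\dd v\,G_y|^p\,j_y^{\,n-p}\qquad\text{for }v=u\circ\Psi_y.
\end{equation}

\begin{proposition}\label{pr:charts}
For each $\theta>1$ there is $L=L(n,\theta)>0$ such that the following holds.
\begin{enumerate}
\item[(i)] $\theta^{-1}|A|^n\leq|A\,G_y|^n\leq\theta|A|^n$ for every matrix $A$. In particular $E_n(\Psi_y^{-1})\leq\theta E_*$.
\item[(ii)] With $s=1-|m_y|$, we have $\dfrac s8\leq j_y(x)\leq\dfrac{4s}{\max(s,1-|x|)^2}$.
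\item[(iii)] If $y\to z\in\partial\Omega$, then $\Psi_y\to z$ and $G_y\to I$ pointwise on $\cB\setminus\{-m_z\}$, and $\Psi_y^{-1}\to-m_z$ pointwise on $\cO\setminus\{z\}$. In particular $E_n(\Psi_y^{-1})\to E_*$. Moreover $m_z\cdot\Phi(z)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=\dd\Phi_y(\Psi_y(x))=I+O(L)$. Since $M_{m_y}$ is conformal, $j_y(x)=\lambda_{m_y}(x)(\det P)^{-1/n}$, and the eigenvalues of $G_y(x)$ are the singular values of $(\det P)^{-1/n}P$. This gives (i), as $E_n(\Psi_y^{-1})=\int_\bB|G_y|^n$. It also gives (ii), because $s\leq1-|m_y|^2\leq2s$ and the denominator of $\lambda_{m_y}(x)$ lies between $(1-|m_y||x|)^2$ and $4$.

Let $y\to z$ and $x\neq-m_z$. Then $M_{m_y}(x)\to m_z$, so Lemma \ref{lm:Phi} gives $\Psi_y(x)\to\Phi_z^{-1}(m_z)=z$ and $P\to\dd\Phi_z(z)=I$. For $x\in\cO\setminus\{z\}$ we have $\Phi_y(x)\to\Phi_z(x)\neq m_z$, so $\Psi_y^{-1}(x)\to-m_z$. Finally $m_z=\Phi(z)+O(L)$.
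\end{proof}

For $u\in\I$ and $y\in\Omega$ we set
\[
b_y(u)=\frac1{|\bS|}\int_\bS u\circ\Psi_y.
\]

\begin{lemma}\label{lm:centre}
If $u\in\I_1\cap C(\cO)$, then $u\circ\Psi_y$ is centred for some $y\in\Omega$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:charts}(iii) and dominated convergence, $y\mapsto b_y(u)$ extends continuously to $\cO$, with boundary values $u|_{\partial\Omega}$. These have degree $1$, so the extension has a zero in $\Omega$.
\end{proof}

\section{Mountain pass for the subcritical energies}\label{sec:minmax}

For $p>n$ let $X_p=\I_1\cap W^{1,p}(\Omega,\R^n)$, a subset of $C(\cO)$. This section proves the following alternative.

\begin{proposition}\label{pr:minmax}
Let $\theta>1$ satisfy $\theta^2E_*\leq E_*+\eps_0$, and let $L$ be as in Proposition \ref{pr:charts}. Then one of the following holds.
\begin{enumerate}
\item[(A)] $\I_1$ contains a critical point of $E_n$ with energy $E_*$.
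\item[(B)] There are $\ell>E_*$, exponents $p_k\downarrow n$ and critical points $u_k$ of $\int_\Omega|\dd u|^{p_k}$ on $X_{p_k}$ with
\begin{equation}\label{eq:bounds}
E_n(u_k)\geq\ell,\qquad\limsup_{k\to\infty}\int_\Omega|\dd u_k|^{p_k}\leq\theta E_*.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The Palais--Smale condition}
The map $u\mapsto|u|^2\big|_{\partial\Omega}$ is smooth from $W^{1,p}$ to $W^{1-1/p,p}(\partial\Omega)$. At $u\in X_p$ its differential has the right inverse $\zeta\mapsto\frac12\tilde\zeta u$, where $\zeta\mapsto\tilde\zeta$ is a bounded linear extension operator. So $X_p$ is a closed smooth submanifold of $W^{1,p}$, and hence a complete Finsler manifold. Its tangent space at $u$ consists of the maps of $W^{1,p}$ which are tangent to $u$.

We work with the normalized norms
\[
N_p(u)=\Big(\frac1{|\Omega|}\int_\Omega|\dd u|^p\Big)^{1/p},\qquad p\geq n,
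\]
which are nondecreasing in $p$. On $X_p$ the function $N_p$ is bounded away from $0$. It is therefore $C^1$, with the same critical points and Palais--Smale sequences as $\int_\Omega|\dd u|^p$.

\begin{lemma}
For $p>n$, the function $N_p$ satisfies the Palais--Smale condition on $X_p$.
\end{lemma}

\begin{proof}
The argument is that of \cite{Struwe84}. A Palais--Smale sequence $u_k$ is bounded in $W^{1,p}$, so we may assume that $w_k=u_k-u\to0$ weakly and uniformly. On $\partial\Omega$ we have $u_k\cdot w_k=\frac12|w_k|^2$, so $w_k-\frac12|w_k|^2u_k$ is tangent to $u_k$. Since $|w_k|^2u_k\to0$ in $W^{1,p}$, it follows that $\int_\Omega|\dd u_k|^{p-2}\dd u_k:\dd w_k\to0$. By convexity $\limsup\|\dd u_k\|_{L^p}\leq\|\dd u\|_{L^p}$, and the convergence is strong.
\end{proof}

We use the deformation lemma in the following form; see \cite{Palais} and \cite[Theorem II.3.11]{Struwe08}.

\begin{theorem}\label{th:deformation}
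Let $X$ be a complete $C^{1,1}$ Finsler manifold and let $F\in C^1(X)$ satisfy the Palais--Smale condition. Let $c\in\R$ and $\bar\tau>0$, and let $U$ be an open set containing all critical points of $F$ at level $c$. Then there are $\tau\in(0,\bar\tau)$ and a continuous map $D\colon X\to X$ such that $F\circ D\leq F$, $D=\id$ on $\{F\leq c-\bar\tau\}$, and
\[
D(\{F<c+\tau\})\subset\{F<c-\tau\}\cup U.
\]
\end{theorem}

\subsection{Mountain pass geometry}
Fix a point $o\in\Omega$ and let
\[
\bar E=\min\{E_n(u):u\in\I,\ b_o(u)=0\}.
\]
Both constraints are weakly closed, so a minimizer $u_0$ exists. Replacing it by $u_0/\max(1,|u_0|)$, we may assume $|u_0|\leq1$. The competitor $\Psi_o^{-1}$ shows that $\bar E\leq\theta E_*$. Hence the centred map $u_0\circ\Psi_o$ has energy at most $\theta^2E_*$, and $\deg u_0=\pm1$ by Proposition \ref{pr:equi}. After composing with a reflection if necessary, $u_0\in\I_1$. In particular $\bar E\geq E_*$.

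If $\bar E=E_*$, then $u_0$ minimizes $E_n$ in $\I_1$, and (A) follows from Lemma \ref{lm:test}(a). For the rest of this section we assume $\bar E>E_*$. Fix $\ell\in(E_*,\bar E)$ and put
\[
\alpha=(\ell/|\Omega|)^{1/n},\qquad\bar\alpha=(\bar E/|\Omega|)^{1/n}>\alpha.
\]

As $y\to z\in\partial\Omega$, Proposition \ref{pr:charts}(iii) gives $E_n(\Psi_y^{-1})\to E_*$ and $b_o(\Psi_y^{-1})\to-m_z$. We can therefore fix $r<1$ such that the set $K=\Phi^{-1}(\overline{B(0,r)})$ satisfies
\begin{equation}\label{eq:boundary}
N_n(\Psi_y^{-1})<\alpha\quad\text{and}\quad b_o(\Psi_y^{-1})\cdot\Phi(y)<0\qquad\text{for all }y\in\partial K.
\end{equation}
The maps $\Psi_y^{-1}$, $y\in K$, are bounded in $C^1$. Hence $N_p(\Psi_y^{-1})\to N_n(\Psi_y^{-1})$ uniformly on $K$ as $p\downarrow n$. Choose $p_0>n$ such that $N_{p_0}(\Psi_y^{-1})\leq\alpha$ on $\partial K$. For $p\in(n,p_0]$ define
\[
\Gamma_p=\{\gamma\in C(K,X_p):\gamma(y)=\Psi_y^{-1}\text{ for }y\in\partial K\},\qquad c(p)=\inf_{\gamma\in\Gamma_p}\max_KN_p\circ\gamma.
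\]
The function $c$ is nondecreasing, since $\Gamma_p\subset\Gamma_q$ for $q<p$. By \eqref{eq:boundary} and Brouwer's theorem, $b_o\circ\gamma$ vanishes somewhere in $K$ for each $\gamma\in\Gamma_p$. At such a point $N_p\geq N_n\geq\bar\alpha$. On the other hand, $y\mapsto\Psi_y^{-1}$ belongs to $\Gamma_p$. Thus
\begin{equation}\label{eq:levels}
c(p)\geq\bar\alpha,\qquad\lim_{p\downarrow n}|\Omega|\,c(p)^p\leq\theta E_*.
\end{equation}

\subsection{Choice of the exponents}
In view of \eqref{eq:levels}, the next lemma gives (B) and completes the proof of Proposition \ref{pr:minmax}. It is a form of the monotonicity trick which needs no differentiability of $c$.

\begin{lemma}
There are exponents $p>n$, arbitrarily close to $n$, for which $N_p$ has a critical point $u\in X_p$ with $N_p(u)=c(p)$ and $N_n(u)\geq\alpha$.
\end{lemma}

\begin{proof}
Suppose not. After decreasing $p_0$, for each $p\in(n,p_0]$ the open set $U=\{N_n<\alpha\}\subset X_p$ contains all critical points of $N_p$ at level $c(p)$. Put
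\[
t(p)=\frac1n-\frac1p,\qquad h(p)=\log\frac{c(p)}\alpha\geq\log\frac{\bar\alpha}\alpha>0.
\]

Fix $p\in(n,p_0]$ and apply Theorem \ref{th:deformation} to $N_p$, with $c=c(p)$ and $\bar\tau=\bar\alpha-\alpha$. The map $D$ fixes $\Psi_y^{-1}$ for $y\in\partial K$, so $D\circ\gamma\in\Gamma_p$ whenever $\gamma\in\Gamma_p$. Let $0<\delta<\tau$ and choose $\gamma\in\Gamma_p$ with $\max_KN_p\circ\gamma<c(p)+\delta$. Let $q\in(n,p)$ and $u\in D(\gamma(K))$. Either $N_q(u)\leq N_p(u)<c(p)-\tau$, or $u\in U$. In the second case H\"older's inequality gives
\[
N_q(u)\leq N_n(u)^{1-\vartheta}N_p(u)^{\vartheta}\leq\alpha^{1-\vartheta}(c(p)+\delta)^{\vartheta},\qquad\vartheta=\frac{t(q)}{t(p)}.
\]
Letting $\delta\to0$, we obtain $c(q)\leq\max\{c(p)-\tau,\ \alpha^{1-\vartheta}c(p)^\vartheta\}$. The second entry tends to $c(p)$ as $q\uparrow p$. Hence
\begin{equation}\label{eq:slope}
\frac{h(q)}{t(q)}\leq\frac{h(p)}{t(p)}\qquad\text{for all }q<p\text{ close enough to }p.
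\end{equation}

Let $\Lambda=h(p_0)/t(p_0)$ and $q_*=\inf\{q\in(n,p_0]:h(q)\leq\Lambda t(q)\}$. If $q_*>n$, the monotonicity of $h$ gives $h(q_*)\leq\Lambda t(q_*)$, and \eqref{eq:slope} at $p=q_*$ contradicts the definition of $q_*$. So $q_*=n$, and $h(q)\to0$ along a sequence $q\downarrow n$. This contradicts $h\geq\log(\bar\alpha/\alpha)$.
\end{proof}

\section{Energy gap on the round ball}\label{sec:gap}

We need only the following special case of \cite[Theorem 6.1]{MMR26}. As in that paper, we subtract the nearest rotation and linearize. An algebraic identity takes the place of the Taylor expansion, so that no control of $\dd v$ in $L^\infty$ is required.

\begin{proposition}\label{pr:gap}
There is $\eps_1=\eps_1(n)>0$ such that every centred $(n,I)$-solution $v$ with $E_n(v)\leq E_*+\eps_1$ belongs to $O(n)$.
\end{proposition}

\begin{proof}
Otherwise there are centred $(n,I)$-solutions $v_k\notin O(n)$ with $\limsup E_n(v_k)\leq E_*$. Composing with orthogonal maps, we may assume that $\id$ is a point of $O(n)$ nearest to $v_k$ in $L^2(\bS)$. Then $w_k=v_k-\id\neq0$ satisfies
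\begin{equation}\label{eq:orth}
\int_\bS w_k=0,\qquad\int_\bS w_k\cdot Ax=0\quad\text{for every antisymmetric }A.
\end{equation}
By Lemma \ref{lm:stability}(a) and Proposition \ref{pr:equi}, along a subsequence $w_k\to0$ in $W^{1,n}$ and uniformly. We now drop the index $k$ and put
\[
\rho=|\dd v|^{n-2},\qquad\kappa=|I|^{n-2},\qquad\delta^2=\int_\bB(\rho+\kappa)|\dd w|^2>0.
\]
Since $|\dd w|^{n-2}\leq C(\rho+\kappa)$, Poincar\'e's inequality and the trace inequality give
\begin{equation}\label{eq:delta}
\int_\bB\big(|w|^2+|\dd w|^2+|w|^n+|\dd w|^n\big)+\int_\bS|w|^2\leq C\delta^2.
\end{equation}
By \eqref{eq:mu} and the divergence theorem, every $\vp\in W^{1,n}\cap C(\cB)$ satisfies
\begin{equation}\label{eq:diff}
\int_\bB(\rho\,\dd v-\kappa I):\dd\vp=\int_\bS v\cdot\vp\,\dd\mu-\kappa\int_\bS x\cdot\vp.
\end{equation}

\textbf{First test function: $\vp=w$.} On $\bS$ we have $v\cdot w=-x\cdot w=\frac12|w|^2$. In $\bB$,
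\[
2(\rho\,\dd v-\kappa I):\dd w=(\rho+\kappa)|\dd w|^2+(\rho-\kappa)(|\dd v|^2-|I|^2)\geq(\rho+\kappa)|\dd w|^2.
\]
Hence
\begin{equation}\label{eq:first}
\delta^2\leq\int_\bS|w|^2\,\dd\mu+\kappa\int_\bS|w|^2.
\end{equation}

\textbf{Second test function: $\vp=|w|^2x$.} We have
\[
|\rho\,\dd v-\kappa I|\leq C(|\dd w|+|\dd w|^{n-1}),\qquad|\dd\vp|\leq C\|w\|_{L^\infty}(|\dd w|+|w|).
\]
By Young's inequality and \eqref{eq:delta}, the left-hand side of \eqref{eq:diff} is $o(\delta^2)$. Since $\mu\geq0$ and $v\cdot x\to1$ uniformly on $\bS$, it follows that $\int_\bS|w|^2\,\dd\mu=\kappa\int_\bS|w|^2+o(\delta^2)$. So \eqref{eq:first} becomes
\begin{equation}\label{eq:second}
\delta^2\leq2\kappa\int_\bS|w|^2+o(\delta^2).
\end{equation}

\textbf{Conclusion.} Along a subsequence, $w/\delta$ converges to some $z$ weakly in $W^{1,2}(\bB)$ and strongly in $L^2(\bS)$. As $\rho\to\kappa$ in $L^1$, we have $\sqrt{\rho+\kappa}\to\sqrt{2\kappa}$ in $L^2$. The fields $\sqrt{\rho+\kappa}\,\dd w/\delta$ have norm $1$ in $L^2$, so they converge weakly to $\sqrt{2\kappa}\,\dd z$. With \eqref{eq:second} this yields
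\[
2\kappa\int_\bB|\dd z|^2\leq1\leq2\kappa\int_\bS|z|^2.
\]
Thus $z\neq0$, and $z$ gives equality in \eqref{eq:steklov}. Therefore $z(x)=Ax$ for some matrix $A\neq0$. On $\bS$ we have $x\cdot w/\delta=-\frac12w\cdot w/\delta\to0$ in $L^2$, so $A$ is antisymmetric. Then \eqref{eq:orth} gives $\int_\bS|Ax|^2=0$, a contradiction.
\end{proof}

\section{Existence of the critical point: proof of Theorem \ref{th:main}}\label{sec:proof}

Fix $\theta>1$ with $\theta^3E_*\leq E_*+\min(\eps_0,\eps_1)$, and take $L$ from Proposition \ref{pr:charts}. These choices depend only on $n$. In case (A) of Proposition \ref{pr:minmax} there is nothing to prove, so let $\ell$, $p_k$ and $u_k$ be as in (B).

\textbf{Step 1: centring.} By Lemma \ref{lm:centre}, there are $y_k\in\Omega$ such that $v_k=u_k\circ\Psi_{y_k}$ is centred. Write $G_k=G_{y_k}$, $j_k=j_{y_k}$ and $s_k=1-|m_{y_k}|$. By \eqref{eq:change}, $v_k$ is a $(p_k,H_k)$-solution, where
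\[
H_k=j_k^{(n-p_k)/p_k}\,G_k,\qquad\int_\bB|\dd v_k\,H_k|^{p_k}=\int_\Omega|\dd u_k|^{p_k}\leq C.
\]
By \eqref{eq:young}, \eqref{eq:bounds} and Proposition \ref{pr:charts}(i), we have $E_n(v_k)\leq\theta E_n(u_k)\leq\theta^3E_*$ for large $k$. So Proposition \ref{pr:equi} applies. Along a subsequence, $v_k\to v$ uniformly and $y_k\to y\in\cO$. Then $G_k\to G$ pointwise in $\bB$, where $G=G_y$ if $y\in\Omega$ and $G=I$ if $y\in\partial\Omega$.

\textbf{Step 2: the weights.} On $B(0,1/2)$ we have $j_k\leq16s_k$. By \eqref{eq:young} and the second property in \eqref{eq:near},
\[
C\geq(16s_k)^{n-p_k}\int_{B(0,1/2)}|\dd v_k\,G_k|^{p_k}\geq(16s_k)^{n-p_k}\big(\theta^{-1}2^{-n-1}E_*-o(1)\big).
\]
We may therefore assume that $s_k^{n-p_k}\to\sigma\in[1,\infty)$. Proposition \ref{pr:charts}(ii) gives
\[
\frac{s_k}8\leq j_k\leq\frac4{s_k},\qquad\frac18\leq\frac{j_k(x)}{s_k}\leq\frac4{(1-|x|)^2}.
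\]
By the first pair of inequalities, $H_k$ and $H_k^{-1}$ are uniformly bounded. By the second, $H_k\to\sigma^{1/n}G$ pointwise in $\bB$.

\textbf{Step 3: the limit.} We apply Proposition \ref{pr:strong}. The constant factor $\sigma^{1/n}$ does not affect the equation, so $v$ is an $(n,G)$-solution, and $v_k\to v$ in $W^{1,n}$ along a subsequence. Hence $v$ is centred, $\deg v=1$, $E_n(v)\leq\theta^3E_*$, and
\begin{equation}\label{eq:final}
\int_\bB|\dd v\,G|^n=\lim_{k\to\infty}\int_\bB|\dd v_k\,G_k|^n=\lim_{k\to\infty}E_n(u_k)\geq\ell>E_*.
\end{equation}
If $y\in\partial\Omega$, then $G=I$, and Proposition \ref{pr:gap} gives $v\in O(n)$. This contradicts \eqref{eq:final}. So $y\in\Omega$ and $G=G_y$.

The map $u=v\circ\Psi_y^{-1}$ is continuous, belongs to $\I_1$ and satisfies $|u|\leq1$. By \eqref{eq:change}, it satisfies \eqref{eq:crit} for all continuous tangent $\vp$. By Lemma \ref{lm:test}(b), it is a critical point of $E_n$. \qed

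\begin{remark}\label{rk:close}
In both cases (A) and (B), the critical point $u$ satisfies $E_n(u)\leq\theta E_*$, and $u\circ\Psi_y$ is centred for some $y\in\Omega$. We may let $\theta\to1$ as $L\to0$. Lemma \ref{lm:stability}(a) and \eqref{eq:change} then give the following. For each $\eps>0$, if $L$ is small enough in terms of $n$ and $\eps$, there are $y\in\Omega$ and a M\"obius map $M$ of $\bB$ with $\|\dd u-\dd(M\circ\Phi_y)\|_{L^n(\Omega)}<\eps$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{M\"obius transformations in several dimensions}, Ordway Professorship Lectures in Mathematics, University of Minnesota, 1981.

\bibitem{BMRS} L.~Berlyand, P.~Mironescu, V.~Rybalko and E.~Sandier, Minimax critical points in Ginzburg--Landau problems with semi-stiff boundary conditions: existence and bubbling, \emph{Comm. Partial Differential Equations} 39 (2014), 946--1005.

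\bibitem{BN} H.~Brezis and L.~Nirenberg, Degree theory and BMO, Parts I and II, \emph{Selecta Math. (N.S.)} 1 (1995), 197--263, and 2 (1996), 309--368.

\bibitem{Courant} R.~Courant, \emph{Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.

\bibitem{DML} G.~Di Matteo and T.~Lamm, Higher dimensional Sacks--Uhlenbeck-type functionals and applications, arXiv:2506.17166.

\bibitem{FS} A.~Fraser and R.~Schoen, Sharp eigenvalue bounds and minimal surfaces in the ball, \emph{Invent. Math.} 203 (2016), 823--890.

\bibitem{Hersch} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 270 (1970), A1645--A1648.

\bibitem{HKW} S.~Hildebrandt, H.~Kaul and K.-O. Widman, An existence theorem for harmonic mappings of Riemannian manifolds, \emph{Acta Math.} 138 (1977), 1--16.

\bibitem{HZ} J.~Hirsch and K.~Zemas, A note on a rigidity estimate for degree $\pm1$ conformal maps on $\mathbb S^2$, arXiv:2103.05390.

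\bibitem{Lamm} T.~Lamm, Energy identity for approximations of harmonic maps from surfaces, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4077--4097.

\bibitem{LZ} S.~Luckhaus and K.~Zemas, Rigidity estimates for isometric and conformal maps from $\mathbb S^{n-1}$ to $\R^n$, arXiv:2101.03846.

\bibitem{MMR25} D.~Martino, K.~Mazowiecka and R.~Rodiac, A weak energy identity for $(n+\alpha)$-harmonic maps with a free boundary in a sphere, arXiv:2503.21523.

\bibitem{MMR26} D.~Martino, K.~Mazowiecka and R.~Rodiac, Min-max $n$-harmonic maps of degree 1 with free-boundary into $\mathbb S^{n-1}$ in almost round balls, arXiv:2605.28668.

\bibitem{MRS} K.~Mazowiecka, R.~Rodiac and A.~Schikorra, Epsilon-regularity for $p$-harmonic maps at a free boundary on a sphere, arXiv:1708.05637.

\bibitem{Minty} G.~J. Minty, On a ``monotonicity'' method for the solution of nonlinear equations in Banach spaces, \emph{Proc. Nat. Acad. Sci. U.S.A.} 50 (1963), 1038--1041.

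\bibitem{Palais} R.~S. Palais, Lusternik--Schnirelman theory on Banach manifolds, \emph{Topology} 5 (1966), 115--132.

\bibitem{SU} J.~Sacks and K.~Uhlenbeck, The existence of minimal immersions of $2$-spheres, \emph{Ann. of Math.} 113 (1981), 1--24.

\bibitem{Struwe84} M.~Struwe, On a free boundary problem for minimal surfaces, \emph{Invent. Math.} 75 (1984), 547--560.

\bibitem{Struwe88} M.~Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

\bibitem{Struwe08} M.~Struwe, \emph{Variational methods}, fourth edition, Springer, 2008.

\bibitem{Topping} P.~M. Topping, A rigidity estimate for maps from $S^2$ to $S^2$ via the harmonic map flow, arXiv:2009.10459.

\end{thebibliography}

\end{document}
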